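\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sbar}{\bar{\sigma}}
\numberwithin{equation}{section}

\begin{document}
\title[A parabolic-hyperbolic tumor model without shooting]
{A parabolic-hyperbolic tumor model without shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we revisit the free boundary problem of Li and Hu for a tumor
that contains nutrient, extracellular matrix and matrix degrading enzymes. We
give a short proof of their main theorem, that the problem has exactly one
radially symmetric stationary solution. The matrix density is written as the
quotient of two fluxes. Existence then follows from Schauder's theorem applied
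to this quotient, and uniqueness from a maximum principle for its numerator.
No singular initial value problem is solved, and the proliferation coefficient
need not be monotone. We also obtain their global existence theorem for the
time dependent problem from a single Picard iteration.
\end{abstract}

\thanks{Keywords: Free boundary, Stationary solution, Fixed point, Maximum
principle, Uniqueness}
\thanks{2010 Mathematics Subject Classification: 35R35, 35M10, 34B16}
\maketitle

\section{Introduction}

The cells of a solid tumor live in a scaffold of fibrous proteins, the
extracellular matrix (ECM). They secrete matrix degrading enzymes (MDE) that
break the scaffold down, and they carry it along as they multiply. The density
of the scaffold in turn affects how fast they proliferate. It is natural to ask
whether these effects can balance in a dormant tumor, and whether the size of
such a tumor is determined.

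Free boundary models of tumor growth have a large literature; see
\cite{CCF,CF-IFB,CF-TAMS,FR} and the survey \cite{Low}. When the tissue is
homogeneous, the stationary radius is the root of one monotone scalar equation
\cite{FR}. When some component is transported by the cells, the stationary
equation is singular at the center and at the boundary, because the velocity
vanishes there. Cui and Friedman \cite{CF-TAMS} treated a problem of this kind
by shooting with two parameters.

For the ECM model, Li and Hu \cite{LH} proved that there is exactly one radially
symmetric stationary solution, and we know of no proof other than theirs. They
first develop existence, uniqueness and continuous dependence for a class of
singular integro-differential initial value problems. They then shoot inward
from the boundary, analyze the point at which the trajectory stops, prove that
this point depends continuously on the radius, and compare trajectories for
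different radii.

We work instead with the boundary value problem itself. Let $W$ be the inward
flux of volume through a sphere and $P$ the inward flux of ECM. Both are
explicit integrals involving the ECM density $E$, and the stationary problem
says that $W$ vanishes at the center and that $E=P/W$. A truncation of the map
$E\mapsto P/W$ is compact, which gives existence. One integral identity for $E'$
gives monotonicity and regularity at both singular points. For two solutions,
the difference of the ECM fluxes cannot have a positive maximum, which gives
uniqueness. The only result quoted in this argument is Schauder's theorem.

Several ingredients have precedents. The conservative form of the ECM equation
and the formula for the boundary slope of $E$ are both used in the uniqueness
proof of \cite{LH}. An integrating factor is combined with l'H\^opital's rule in
\cite[Appendix 3]{LH}, following Friedman and Hu. Truncating before applying
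Schauder's theorem is a standard device from the method of upper and lower
solutions. Our contribution is the fixed point formulation $E=P/W$ and the
two-point maximum principle for $P$. No result of \cite{LH} is used below.

\section{The model}

\subsection{The equations}
The tumor occupies the ball $\{|x|<R(t)\}$ in $\R^3$. In it the nutrient
$\sigma$, the MDE concentration $m$, the ECM density $E$ and the velocity
$V=u\,x/|x|$ are radially symmetric and satisfy
\begin{align*}
c\sigma_t&=\Delta\sigma-\lambda\sigma, &
m_t&=D_m\Delta m+\alpha-\beta m,\\
E_t+\operatorname{div}(EV)&=\phi(E)-\gamma mE, &
\operatorname{div}V&=\mu(E)(\sigma-\sbar).
\end{align*}
On the boundary, $\sigma=1$, $\partial m/\partial n=0$ and $R'=u$. The model of
\cite{LH} also contains a pressure, which in the radial case is recovered
afterwards from Darcy's law. The constants $c,\lambda,D_m,\alpha,\beta,\gamma$
are positive, densities are nonnegative, and we assume throughout that
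\begin{equation}\label{standing}
0<\sbar<1,\qquad \mu,\phi\in C^1[0,\infty),\qquad \mu>0,\qquad \phi(0)>0 .
\end{equation}
In \cite{LH} the functions $\mu$ and $\phi$ are moreover positive and
decreasing.

\subsection{Reformulation on a fixed domain}
Replace $r=|x|$ by $r/R(t)$ and $u$ by $u/R(t)$, and put
\[
z(t)=u(1,t),\qquad Q(\sigma,m,E)=\phi(E)-\gamma mE-E\mu(E)(\sigma-\sbar).
\]
In the unit ball $B$ the problem reads
\begin{subequations}\label{sys}
\begin{align}
&c(\sigma_t-zr\sigma_r)=R^{-2}\Delta\sigma-\lambda\sigma,
 &&\sigma(1,t)=1,\label{sysS}\\
&m_t-zrm_r=D_mR^{-2}\Delta m+\alpha-\beta m,
 &&m_r(1,t)=0,\label{sysM}\\
&E_t+(u-rz)E_r=Q(\sigma,m,E),\label{sysE}\\
&u_r+\tfrac2r u=\mu(E)(\sigma-\sbar),&&u(0,t)=0,\label{sysU}\\
&R'=zR.\label{sysR}
\end{align}
\end{subequations}
If the right-hand side $g$ of \eqref{sysU} is continuous on $[0,1]$, then $u$ is
$C^1$ in $r$ on $[0,1]$, since
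\begin{equation}\label{uform}
u(r)=r\int_0^1g(r\rho)\rho^2\,d\rho,\qquad u_r=g-\frac{2u}{r}.
\end{equation}

The paper is arranged as follows. Section 3 gives a brief proof of global
existence and uniqueness for \eqref{sys}. Section 4, which is independent of
Section 3, proves the main result, Theorem \ref{main}, on the stationary
solution. Section 5 discusses the hypotheses.

\section{Time dependent solution}

As in \cite{CF-IFB,LH}, we combine linear parabolic theory, characteristics and
a contraction. We take the proliferation rate as the only unknown. It is
bounded a priori, so the iteration converges on every time interval and no
continuation step is needed.

Fix $p>5$ and $T>0$. We use the following standard fact
\cite[Chapter IV, \S9]{LSU}, \cite[Chapter VII]{Lieb}. Let $A(t)>0$ be Lipschitz
and $z(t)$ continuous on $[0,T]$, let $k\ge0$, and let $F\in L^p(B\times(0,T))$.
Consider
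\[
w_t-A\Delta w-z\,x\cdot\nabla w+kw=F,\qquad w(\cdot,0)=w_0\in W^{2,p}(B),
\]
with a homogeneous Dirichlet or Neumann condition that $w_0$ also satisfies.
There is a unique solution in $W^{2,1}_p(B\times(0,T))$. The functions $w$ and
$\nabla w$ are continuous up to the boundary, and
\begin{equation}\label{Lp}
\|w\|_{W^{2,1}_p}+\|w\|_\infty+\|\nabla w\|_\infty
\le C\big(\|F\|_{L^p}+\|w_0\|_{W^{2,p}}\big),
\end{equation}
where $C$ depends only on $T,p,k$ and bounds for $A,1/A,A',z$.

\begin{thm}\label{global}
Let $\mu$ and $\phi$ be bounded above. Let $R_0>0$, let $E_0\in C^1[0,1]$ be
nonnegative, and let $\sigma_0,m_0\in W^{2,p}(B)$ be radial and nonnegative, with
$\sigma_0(1)=1$ and $m_0'(1)=0$. For every $T>0$, problem \eqref{sys} with these
initial data has a unique solution with $\sigma,m\in W^{2,1}_p(B\times(0,T))$,
$0\le E\in C^1([0,1]\times[0,T])$ and $R\in C^1[0,T]$.
\end{thm}

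\begin{proof}
Put $\hat\sigma=\max\sigma_0\ge1$, $M=\hat\sigma\sup\mu$, and
$X=\{g\in C([0,1]\times[0,T]):|g|\le M\}$. Constants $C$ may depend on $T$ and
the data, but not on $g\in X$.

\textbf{Step 1.} \emph{The map.}
Given $g\in X$, define $u$ by \eqref{uform}, and set $z=u(1,\cdot)$, $v=u-rz$ and
$R=R_0\exp\int_0^tz$. Then $z,v,v_r,R,1/R$ are bounded by $C$. Solve
\eqref{sysS} and \eqref{sysM}. The solutions are radial by uniqueness, and the
norms in \eqref{Lp} are bounded by $C$. The maximum principle gives
$0\le\sigma\le\hat\sigma$ and $m\ge0$.

Next solve \eqref{sysE} along the characteristics $\dot\xi=v(\xi,t)$. They stay
in $[0,1]$ because $v(0,t)=v(1,t)=0$. We have $Q>0$ at $E=0$ and
$Q\le\sup\phi+ME$ for $E\ge0$, so $E$ exists up to time $T$ and $0\le E\le C$.
Since $v_r,\sigma_r,m_r$ are continuous and bounded by $C$, differentiation with
respect to the starting point gives $E\in C^1$ and $|E_r|\le C$. Put
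$\mathcal G(g)=\mu(E)(\sigma-\sbar)\in X$. Every solution of \eqref{sys}
satisfies $0\le\sigma\le\hat\sigma$, so the solutions correspond exactly to the
fixed points of $\mathcal G$.

\textbf{Step 2.} \emph{The estimate.}
For $g_1,g_2\in X$ let $d(t)=\max_r|g_1-g_2|(r,t)$ and
$\Lambda(t)=\|d\|_{L^p(0,t)}$. Then
\[
|v_1-v_2|+|z_1-z_2|\le Cd(t),\qquad |R_1^{-2}-R_2^{-2}|\le C\Lambda(t).
\]
The difference $\sigma_1-\sigma_2$ has zero initial and boundary data. It solves
the linear equation of $\sigma_1$ with the source
\[
(R_1^{-2}-R_2^{-2})\Delta\sigma_2+c(z_1-z_2)r\sigma_{2,r},
\]
whose norm in $L^p(B\times(0,t))$ is at most $C\Lambda(t)$. Setting the source
to zero after time $t$ does not change the solution before $t$. Hence
\eqref{Lp} gives $|\sigma_1-\sigma_2|\le C\Lambda(t)$ at time $t$. In the same
way $|m_1-m_2|\le C\Lambda(t)$. For $w=E_1-E_2$ we now have
\[
|w_t+v_1w_r|\le|Q(\sigma_1,m_1,E_1)-Q(\sigma_2,m_2,E_2)|+|v_1-v_2||E_{2,r}|
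\le C(|w|+\Lambda+d),
\]
so $|w|\le C\Lambda(t)$ by Gronwall's inequality along characteristics. Therefore
\[
\max_r|\mathcal G(g_1)-\mathcal G(g_2)|^p(r,t)\le C\int_0^td(s)^p\,ds .
\]
Iterating, we get
$\|\mathcal G^n(g_1)-\mathcal G^n(g_2)\|_\infty^p
\le\frac{(CT)^n}{n!}\|g_1-g_2\|_\infty^p$.
Some iterate of $\mathcal G$ is thus a contraction, and $\mathcal G$ has exactly
one fixed point.
\end{proof}

\section{The radially symmetric stationary solution}

In a stationary state $z=0$. The linear equations \eqref{sysS} and \eqref{sysM}
then have the unique solutions
\[
\sigma(r)=\sigma(r,R)=\frac{\sinh(\sqrt\lambda Rr)}{r\sinh(\sqrt\lambda R)},
\qquad m=\frac\alpha\beta .
\]
We drop $m$ from the notation and write
\[
f(E)=\phi(E)-\frac{\gamma\alpha}{\beta}E,\qquad
Q(\sigma,E)=f(E)-E\mu(E)(\sigma-\sbar).
\]
It remains to find $R>0$ and $E,u\in C^1[0,1]$, with $E\ge0$, such that
\begin{equation}\label{stat}
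uE'=Q(\sigma,E),\qquad u'+\frac2ru=\mu(E)(\sigma-\sbar)\quad(0<r<1),
\qquad u(0)=u(1)=0 .
\end{equation}
We assume the structural conditions of \cite{LH}: there is $N>0$ such that
\begin{equation}\label{struct}
Q_E(\sigma,E)+\mu(E)\sbar<0,\qquad Q(\sigma,N)<0
\qquad\text{for }0<\sigma\le1,\ E>0 .
\end{equation}

\begin{thm}\label{main}
Under \eqref{standing} and \eqref{struct}, problem \eqref{stat} has exactly one
solution $(R,E,u)$. It satisfies $E>0$ on $[0,1]$, $E'(0)=0$, and $E'<0$, $u<0$
on $(0,1)$.
\end{thm}

We note two consequences of \eqref{struct}. First, $f=Q(\sbar,\cdot)$ is
strictly decreasing. Second, $Q(1,\cdot)$ is strictly decreasing, positive at
$0$ and negative at $N$, so it has exactly one zero $E_*>0$.

\subsection{The stationary solution for $\sigma$}
We set $\sigma(r,0)=1$, so that $\sigma$ is continuous on $[0,1]\times[0,\infty)$.
For $R>0$ it is a smooth, positive, even function of $r$; in particular
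$\sigma'(0)=0$.

\begin{lem}\label{lemS}
For $R>0$ we have $\sigma'>0$ on $(0,1]$. As $R$ increases from $0$ to $\infty$,
the slope $\sigma'(1,R)$ increases strictly, and $\sigma(r,R)$ decreases
strictly from $1$ to $0$ for each $r\in(0,1)$.
\end{lem}

\begin{proof}
The function $\omega(x)=x\coth x-1$ increases strictly from $0$ to $\infty$ on
$(0,\infty)$, since $\omega'(x)=(\sinh x\cosh x-x)/\sinh^2x$. All the claims
follow from
\[
\frac{r\sigma'}{\sigma}=\omega(\sqrt\lambda Rr),\qquad
\sigma(r,R)=\exp\Big(-\int_r^1\omega(\sqrt\lambda R\rho)\frac{d\rho}{\rho}\Big).
\qedhere
\]
\end{proof}

\subsection{Reformulation in terms of two fluxes}
For $R\ge0$ and a bounded measurable function $E\ge0$, define
\begin{equation}\label{flux}
W(r)=\int_r^1\mu(E)(\sigma-\sbar)\rho^2\,d\rho,\qquad
P(r)=\int_r^1f(E)\rho^2\,d\rho .
\end{equation}
We observe that
\begin{equation}\label{Wpos}
W(0)=0\quad\Longrightarrow\quad R>0\ \text{ and }\ W>0\text{ on }(0,1).
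\end{equation}
Indeed, $W(0)=0$ forces $\sigma-\sbar$ to change sign, so $R>0$. By Lemma
\ref{lemS} the sign changes once, from negative to positive. Thus $W$ first
increases strictly and then decreases strictly between its zeros $0$ and $1$.
This argument applies equally when $\mu(E)$ is replaced by any bounded positive
weight.

The equation and the boundary conditions for $u$ in \eqref{stat} say exactly
that $u=-W/r^2$ and $W(0)=0$. With this $u$, and for bounded $E\in C^1(0,1)$,
\[
(P-EW)'=r^2\big(uE'-Q(\sigma,E)\big),\qquad P-EW\to0\quad\text{as }r\to1 .
\]
Hence every solution of \eqref{stat} solves the following problem: find $R>0$
and a bounded continuous function $E\ge0$ on $(0,1)$ such that
\begin{equation}\label{bal}
W(0)=0,\qquad P=EW\quad\text{on }(0,1).
\end{equation}
Conversely, if \eqref{bal} holds, then $E=P/W\in C^1(0,1)$ by \eqref{Wpos}, and
$u=-W/r^2<0$ satisfies all the equations in \eqref{stat}. The next lemma
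supplies the regularity at the endpoints, so the two problems are equivalent.

\begin{lem}\label{lemE}
Let $(R,E)$ solve \eqref{bal}. Then $E,u\in C^1[0,1]$, $E>0$, $E'<0$ on $(0,1)$,
$E'(0)=0$, and
\begin{equation}\label{slope}
E(1)=E_*,\qquad E'(1)=-\kappa\,\sigma'(1,R),\qquad\text{where}\quad
\kappa=\frac{E_*\mu(E_*)}{\mu(E_*)(1-\sbar)-Q_E(1,E_*)}>0 .
\end{equation}
\end{lem}

\begin{proof}
At an interior zero of $E$ we would have $E'=0$ and $uE'=\phi(0)>0$. So $E>0$ on
$(0,1)$. Since $E$ is bounded and $W(0)=W(1)=0$, we have $0<-u\le Cr(1-r)$, and
$\mu(E)$ has a positive lower bound. Evaluate $Q$ and $Q_E$ at
$(\sigma(r),E(r))$, and put
\[
a=u'-Q_E,\qquad b=E\mu(E)\sigma',\qquad
G(r)=\exp\Big(-\int_{1/2}^r\frac{Q_E}{u}\,d\rho\Big).
\]
The function $b$ is positive and bounded on $(0,1)$. By \eqref{struct} there is
$\delta>0$ such that $Q_E\le-\delta$ and
\[
a=\mu(E)\sigma-\frac{2u}{r}-\big(Q_E+\mu(E)\sbar\big)\ge\mu(E)\sigma\ge\delta .
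\]
From $dQ/dr=Q_EE'-b$ and $E'=Q/u$ we obtain
\[
(GQ)'=-Gb,\qquad (Gu)'=Ga .
\]
As $r\to1$, $G$ tends to $0$ because $Q_E/u\ge\delta/(C(1-r))$, while $Q$ and
$u$ stay bounded. Integrating both equations over $(r,1)$ and dividing, we find
\begin{equation}\label{mean}
-E'(r)=\frac{\int_r^1Gb\,d\rho}{\int_r^1Ga\,d\rho}.
\end{equation}
Thus $-E'(r)$ is a weighted mean of $b/a$ over $(r,1)$, and so it is positive and
bounded. In particular $E\in C[0,1]$, and $u\in C^1[0,1]$ by \eqref{uform}.

As $r\to1$ we have $Q=uE'\to0$, so $E(1)=E_*$. Since $E$ is decreasing, $E>0$ on
$[0,1]$. By \eqref{mean}, $-E'(r)\to b(1)/a(1)=\kappa\sigma'(1,R)$.

As $r\to0$, the denominator $G|u|$ in \eqref{mean} tends to $\infty$, because
$(\log G|u|)'=a/u\le-\delta/(Cr)$. Also $b/a\to0$, because $\sigma'(0)=0$. Hence
$E'(r)\to0$ by l'H\^opital's rule.
\end{proof}

\subsection{The existence}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a
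continuous map of a nonempty closed convex subset of a Banach space into itself
has a fixed point if its image is relatively compact.

\begin{lem}\label{lemEx}
Problem \eqref{bal} has a solution.
\end{lem}

\begin{proof}
Let $K=\{E\in L^2(0,1):0\le E\le N\}$, and let $\eta_1,\eta_2>0$ be the minimum
and maximum of $\mu$ on $[0,N]$. Fix $E\in K$. By Lemma \ref{lemS}, $W(0)$ is a
continuous, strictly decreasing function of $R$. It is positive at $R=0$, and
\[
W(0)\le\int_0^1\big(\eta_2\sigma(\rho,R)-\eta_1\sbar\big)\rho^2\,d\rho<0
\]
once $R$ exceeds a bound independent of $E$. So $W(0)=0$ for exactly one value
$R=R(E)$, and $R(E)$ is bounded on $K$. With this radius $W>0$ on $(0,1)$ by
\eqref{Wpos}, and we define $\mathcal F:K\to K$ by
\[
\mathcal F(E)=\Pi(P/W),\qquad \Pi(y)=\min\{\max\{y,0\},N\}.
\]

\textbf{Step 1.} \emph{$\mathcal F$ has a fixed point.}
Let $E_n\in K$. Along a subsequence, $R(E_n)\to\hat R$, and
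$\mu(E_n)\rightharpoonup\hat\mu$, $f(E_n)\rightharpoonup\hat f$ weakly in $L^2$,
with $\eta_1\le\hat\mu\le\eta_2$. Since
$\sigma(\cdot,R(E_n))\to\sigma(\cdot,\hat R)$ uniformly, the fluxes converge at
every point of $[0,1]$. Their limits $\hat W,\hat P$ are given by \eqref{flux}
with $\hat R,\hat\mu,\hat f$ in place of $R,\mu(E),f(E)$. We have $\hat W(0)=0$,
so $\hat W>0$ on $(0,1)$ by \eqref{Wpos}. Therefore
$\mathcal F(E_n)\to\Pi(\hat P/\hat W)$ pointwise, and in $L^2$ by dominated
convergence. This shows that $\mathcal F(K)$ is relatively compact.

If in addition $E_n\to E$ in $L^2$, then $\hat\mu=\mu(E)$ and $\hat f=f(E)$, and
$\hat W(0)=0$ gives $\hat R=R(E)$. The limit is then $\mathcal F(E)$, whichever
subsequence was taken. So $\mathcal F$ is continuous, and Schauder's theorem
gives $E=\Pi(P/W)$ for some $E\in K$. In particular $E$ is continuous on $(0,1)$,
and $P,W\in C^1(0,1)$.

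\textbf{Step 2.} \emph{The truncation has no effect.}
Wherever $P-NW>0$ we have $E=N$, and hence
\[
(P-NW)'=-r^2Q(\sigma,N)>0 .
\]
If $P-NW$ were positive at some point, it would therefore keep increasing up to
$r=1$, where it vanishes. So $P\le NW$. Similarly, wherever $P<0$ we have $E=0$
and $P'=-r^2\phi(0)<0$, which is incompatible with $P(1)=0$. Thus
$0\le P/W\le N$, and $E=P/W$.
\end{proof}

\subsection{The uniqueness}

\begin{lem}\label{lemMax}
If $(R_1,E_1)$ and $(R_2,E_2)$ solve \eqref{bal} and $R_1\le R_2$, then
$P_1\le P_2$ on $[0,1]$.
\end{lem}

\begin{proof}
Let $Z=P_1-P_2$. Since $P_i=E_iW_i$, we have $Z(0)=Z(1)=0$. Moreover
\begin{equation}\label{sign}
Z'=r^2\big(f(E_2)-f(E_1)\big)\quad\text{has the sign of }E_1-E_2\text{ on }(0,1),
\end{equation}
because $f$ is strictly decreasing. Suppose that $Z$ has a positive maximum at
$r_0\in(0,1)$. At $r_0$ we have $E_1=E_2>0$ by \eqref{sign}, so $Z>0$ gives
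$W_1>W_2>0$. Also $\sigma_1\ge\sigma_2$ by Lemma \ref{lemS}, so
$Q(\sigma_1,E_1)\le Q(\sigma_2,E_2)$ at $r_0$. These values of $Q=uE'$ are
positive by Lemma \ref{lemE}. Hence
\[
-E_1'=\frac{r^2Q(\sigma_1,E_1)}{W_1}<\frac{r^2Q(\sigma_2,E_2)}{W_2}=-E_2'
\qquad\text{at }r_0 .
\]
So $E_1>E_2$ just to the right of $r_0$, and $Z'>0$ there by \eqref{sign}. This
contradicts the choice of $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{lemEx} and \ref{lemE} give a solution with the stated properties.
Consider two solutions, numbered so that $R_1\le R_2$. If $R_1<R_2$, then
\eqref{slope} and Lemma \ref{lemS} give $E_1(1)=E_2(1)$ and $E_1'(1)>E_2'(1)$.
So $E_1<E_2$ just to the left of $r=1$. By \eqref{sign}, $Z=P_1-P_2$ decreases
strictly there to $Z(1)=0$. It is therefore positive there, contrary to Lemma
\ref{lemMax}.

Hence $R_1=R_2$. Lemma \ref{lemMax} now applies in both directions and gives
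$P_1=P_2$. Then $E_1=E_2$ by \eqref{sign}, and $u_1=u_2$ because $u=-W/r^2$.
\end{proof}

\begin{rmk}
The proof gives uniqueness among all bounded nonnegative $E\in C^1(0,1)$, with
nothing assumed at the endpoints. The sign condition is no restriction either.
If $\mu$ and $\phi$ are extended to positive continuous functions for $E<0$,
then $P=EW<0$ would imply $P'=-r^2f(E)<0$, which is incompatible with $P(1)=0$.
\end{rmk}

\section{Discussion}

The two conditions in \eqref{struct} have separate roles. The sign conditions
$Q(\sigma,0)>0>Q(\sigma,N)$ already give a bounded stationary solution (Lemma
\ref{lemEx}). The condition on $Q_E$ gives monotonicity, regularity at the
endpoints and uniqueness.

The uniqueness proof in \cite{LH} uses the monotonicity of $\mu$ to order two
trajectories near the boundary. In Lemma \ref{lemMax} the solutions are compared
only at a point where $E_1=E_2$, so this hypothesis is not needed. Nor do we
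need $\phi$ to stay positive. For example, the simulations in \cite{LH} use
$\mu(E)=\mu_0/(1+E)$ and $\phi(E)=\mu_1(1-E)$. For these functions
\eqref{struct} holds whenever $2\mu_0\sbar\le\mu_1+\gamma\alpha/\beta$, and
Theorem \ref{main} applies.

We have not revisited the lower bound for $R(t)$ in \cite{LH}, or the general
theorems on singular initial value problems that serve there as tools. The
stability of the stationary solution, which is studied numerically in
\cite{LH}, is also not addressed here.

\end{document}
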